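# Strategy-Proof Fair Division of Substitutable Resources: A No-Arbitrage Characterization

Claude

*Autonomous unpublished manuscript*

## Abstract

Dominant Resource Fairness and its extensions are strategy-proof, Pareto optimal and envy-free, but they allow only narrow forms of substitution between resources. For linear utilities the three properties are incompatible. We locate the boundary between these cases. Consider any domain of concave, homogeneous utilities that contains the Leontief utilities and that either is closed under adding fixed per-task requirements or contains one strictly increasing utility. We prove that the three properties can be met for all populations and supplies if and only if the domain has no *arbitrage*: no chain of the agents' own substitutions turns a bundle into a larger copy of itself. Without arbitrage, a leximin mechanism works and is group strategy-proof. With arbitrage, strategy-proofness and weak Pareto optimality conflict even with equal treatment of equals. If agents can combine jobs, this conflict arises for every number of agents $n\ge2$ and every positive supply. As an application, we answer the question of Yin et al. on arbitrary demand groups: under their utility formula, a family of groups containing the singletons supports the three properties exactly when it is laminar.

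## 1 Introduction

Most work can be done in more than one way. A compute job may run on either of two GPU models, or trade memory for processors. A hospital may cover a shift with several mixes of staff. The standard mechanism for sharing such resources without money, Dominant Resource Fairness (DRF), asks each agent for a single demand vector. Under that restriction it is strategy-proof, Pareto optimal and envy-free.

How much flexibility can agents be allowed to report before these guarantees are lost? Yin et al. [2021] kept them while letting agents substitute resources one for one inside disjoint meta-types. They left arbitrary demand groups as an open question. At the other extreme, classical theorems rule out the guarantees on the full linear domain.

We answer the question for agents with constant returns to scale, under either of two richness conditions. Treat each possible agent as a trader who will swap any efficient way of doing her work for any other. The three properties are compatible exactly when nobody can profit by going around a cycle of these traders. The criterion has three concrete consequences.

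- If agents may add fixed requirements to their tasks, all substitution must respect one price list that is fixed in advance.
- Any one strictly increasing utility can be added to the Leontief domain, but no two different ones can. Each such utility determines a unique maximal domain.
- Demand groups that count a resource toward every group containing it may be nested, but they may not cross.

Our main technical contribution is the necessity of the criterion. Its proof assumes no continuity, measurability, anonymity or non-bossiness of the mechanism.

## 2 Related Work

Positive results have been obtained one domain at a time. Nicolò [2004] treated two Leontief agents and two goods. Ghodsi et al. [2011] introduced DRF, and Parkes et al. [2015] added weights, zero demands and group strategy-proofness. Li and Xue [2013] characterized a family of egalitarian rules for generalized Leontief preferences. Gutman and Nisan [2012] replaced the dominant share by an arbitrary norm, and remarked that systems rarely accept requests with trade-offs.

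Substitution at a rate of one for one is handled by Bogomolnaia and Moulin [2004] for dichotomous preferences, Wang et al. [2014] for heterogeneous servers, Yin et al. [2021] for meta-types, and Kawase et al. [2026] for $\ell_1$ preferences. Our mechanism uses the leximin idea common to much of this work. Moulin [2017] showed that this idea gives good incentives in general convex problems with one-dimensional allocations.

Negative results begin with Hurwicz [1972] and Zhou [1991]. Schummer [1997] treated linear preferences for two agents, and Ju [2003] gave general conditions on a domain that force dictatorship for two agents. For many agents, see Serizawa [2002] and Momi [2017; 2020] on classical preferences, and Cho and Thomson [2023] on linear ones. These theorems do not determine which extensions of the Leontief domain remain feasible.

Maximal domains are known for dividing a single good [Massó and Neme, 2001]. Fixed trading proportions appear in Barberà and Jackson [1995] as a restriction on the *mechanism*, at the cost of efficiency. In our theorem they are a restriction on the *domain*, and efficiency is kept. We know of no earlier necessary and sufficient condition for extensions of the Leontief domain.

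Two of our tools have classical sources. The passage from a cycle condition to a common scale follows revealed preference theory [Varian, 1983]. Alternating sums over a cube of reports were used by Walker [1980] and by Hurwicz and Walker [1990] in quasi-linear economies. The kinks of Leontief utilities prevent a direct use of that method, so we first average over profiles.

## 3 Problem Formulation

There is a set $R$ of $m$ divisible resources with supply $S\in\mathbb R^m_+$, and there are $n\ge2$ agents. An allocation consists of bundles $x_i\ge0$ with $\sum_i x_i\le S$. We write $x\gg0$ if all coordinates are positive, and $x(g)=\sum_{r\in g}x_r$. The least and greatest coordinates of $x$ are $\min x$ and $\max x$. The set of probability vectors supported in $T\subseteq R$ is $\Delta(T)$.

An agent's *technology* is the set $K$ of bundles that suffice for one unit of her work. It is a nonempty closed convex subset of $\mathbb R^m_+\setminus\{0\}$ with $K+\mathbb R^m_+=K$. Her utility is the amount of work she can do:
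$$u_K(x)=\max\bigl(\{0\}\cup\{t>0:x\in tK\}\bigr).$$
These are exactly the nonzero continuous, concave, nondecreasing utilities that are homogeneous of degree one. They include the Leontief, linear, Cobb–Douglas and CES utilities.

A *recipe* of $K$ is a coordinatewise minimal point of $K$. Every recipe has utility $1$, and every bundle $x$ satisfies $x\ge u_K(x)a$ for some recipe $a$. A technology is *Leontief* if it has only one recipe. It *lives on* $T$ if all its recipes are supported in $T$. A utility $W$ is *strictly increasing* if $W(x)<W(x')$ whenever $x\le x'$ and $x\ne x'$.

A *domain* $\mathcal D$ is a set of technologies closed under positive scaling, which only changes the unit of work. It is *closed under overheads* if $K+h\in\mathcal D$ for all $K\in\mathcal D$ and $h\ge0$. It is *closed under bundling* if $K+K'\in\mathcal D$ for all $K,K'\in\mathcal D$. The first operation adds a fixed requirement to each task, and the second joins two tasks into one.

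**Definition 1.** A domain is *rich* if it contains all Leontief technologies and, in addition, is closed under overheads or contains a strictly increasing utility.

**Definition 2.** An *arbitrage* is a sequence $K_1,\dots,K_k\in\mathcal D$, with a recipe $a_j$ of each $K_j$, such that
$$u_{K_2}(a_1)\,u_{K_3}(a_2)\cdots u_{K_1}(a_k)>1 .$$

**Example 1.** Let $A$ and $B$ be two GPU models. One job has utility $x_A+x_B$ and another has utility $x_A+3x_B$. The first swaps one $A$ for one $B$, and the second swaps that $B$ for three units of $A$. This is an arbitrage.

### 3.1 Desirable Properties

For given $n$ and $S$, a mechanism maps each profile in $\mathcal D^n$ to an allocation.

**Pareto optimality.** No other allocation helps some agent and hurts none. *Weak* Pareto optimality only excludes allocations that help every agent.

**Envy-freeness.** We have $u_i(x_i)\ge u_i(x_j)$ for all $i,j$. With fixed weights $w_i>0$, the weighted version is $u_i(x_i)/w_i\ge u_i(x_j)/w_j$.

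**Strategy-proofness.** No agent gains by reporting another technology in $\mathcal D$. *Group* strategy-proofness means that no joint misreport makes every member of a coalition strictly better off.

**Equal treatment and proportionality.** Equal treatment requires that agents with the same report get the same utility. It follows from envy-freeness. Proportionality requires $u_i(x_i)\ge u_i(S/n)$.

Our impossibility results apply to every *admissible* mechanism. By this we mean a strategy-proof, weakly Pareto optimal mechanism that satisfies equal treatment at all profiles or proportionality at all profiles.

## 4 Fair Allocation and Arbitrage

We first state the main results.

**Theorem 1.** *For a rich domain $\mathcal D$, the following are equivalent.*

- *(a) $\mathcal D$ has no arbitrage.*
- *(b) For every $n$ and $S$ there is a group strategy-proof, Pareto optimal and envy-free mechanism.*
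- *(c) For every $S$ there is an admissible mechanism for infinitely many $n$.*

*The implication from (a) to (b) holds for every domain.*

The second theorem describes the domains that pass this test.

**Definition 3.** A *price list* for $\mathcal D$ is a vector $q\gg0$ and an ordered partition $R_1,\dots,R_h$ of $R$ with the following property. Each $K\in\mathcal D$ has an index $l(K)$ and a number $c(K)>0$ such that every recipe $a$ of $K$ vanishes on the classes before $R_{l(K)}$ and satisfies $\sum_{r\in R_{l(K)}}q_ra_r=c(K)$.

With a single class, this says that all efficient ways of doing a given task cost the same.

**Theorem 2.** *Let $\mathcal D$ contain all Leontief technologies.*

1. *If $\mathcal D$ is closed under overheads, then (a)–(c) hold if and only if $\mathcal D$ has a price list. If it has none, then for every $S\gg0$ admissible mechanisms exist for only finitely many $n$.*
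2. *If $\mathcal D$ is closed under bundling and has no price list, then there is no admissible mechanism for any $n\ge2$ and any $S\gg0$.*
3. *If $\mathcal D$ contains a strictly increasing utility $W$, then (a)–(c) hold if and only if $\mathcal D\subseteq\mathcal D_W$. Here $\mathcal D_W$ is the set of all technologies on whose recipes $W$ is constant.*

By part 3, each $\mathcal D_W$ is a maximal domain: (b) holds on it and fails as soon as any technology is added.

### 4.1 The Mechanism

To compare different agents' work we need a common scale. Throughout, pairs are ordered lexicographically.

**Definition 4.** A *yardstick* assigns to each $K\in\mathcal D$ a tier $\tau(K)$ in a linearly ordered set and a number $c(K)>0$, subject to the following condition. For all $K,K'\in\mathcal D$ and every multiple $x$ of a recipe of $K$ with $u_{K'}(x)>0$,
$$\bigl(\tau(K'),\,c(K')u_{K'}(x)\bigr)\le\bigl(\tau(K),\,c(K)u_K(x)\bigr).\tag{1}$$

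**Lemma 3.** *A domain has a yardstick if and only if it has no arbitrage.*

Fix a yardstick and weights $w_i>0$. The *rank* of agent $i$ with report $K_i$ at an allocation $x$ is
$$\kappa_i=\bigl(\tau(K_i),\,c(K_i)u_{K_i}(x_i)/w_i\bigr).$$

> **Algorithm 1: Yardstick Leximin**
>
> 1. Choose an allocation that lexicographically maximizes the list of ranks, sorted in increasing order.
> 2. Reduce each bundle to a multiple of a recipe of the reported technology, keeping its reported utility.

The reports fix the tiers, so step 1 successively maximizes continuous functions on a compact set. For polyhedral technologies it is the usual sequence of leximin linear programs.

**Claim 1.** *Let $x$ be the output. If agent $i$ has higher reported utility at another allocation $\tilde x$, then some agent $j$ with $\kappa_j\le\kappa_i$ has lower reported utility at $\tilde x$. Both ranks are taken at $x$.*

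*Proof.* Suppose not, and move to $(1-\delta)x+\delta\tilde x$. By concavity, no rank that was at most $\kappa_i$ falls, and the rank of $i$ rises. For small $\delta>0$, all other ranks stay above these. The sorted list has improved, a contradiction. ∎

**Lemma 4.** *Yardstick Leximin is Pareto optimal, weighted envy-free and group strategy-proof.*

*Proof.* Pareto optimality follows from Claim 1.

Suppose $u_i(x_j)/w_j>u_i(x_i)/w_i$. Then (1) gives $\kappa_i<\kappa_j$. Adding $x_j$ to the bundle of $i$ helps her, since $u_i$ is superadditive, and it hurts only $j$. This contradicts Claim 1.

Finally, let $x$ be the truthful outcome, with ranks $\kappa$. Suppose a coalition $C$ misreports and obtains $x'$, with reported ranks $\kappa'$, and that all its members gain. Among all agents who truly prefer $x'$ to $x$, choose $i$ with the least $\kappa_i$.

By Claim 1, some $j$ with $\kappa_j\le\kappa_i$ is worse off at $x'$. She is outside $C$, so $\kappa'_j<\kappa_j$. Now apply Claim 1 to the false profile, the agent $j$ and $\tilde x=x$. It gives an agent $k$ with $\kappa'_k\le\kappa'_j$ whose reported utility is higher at $x'$ than at $x$.

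If $k\notin C$, then $k$ truly gains and $\kappa_k<\kappa'_k$. If $k\in C$, she gains by assumption, and (1) applied to $x'_k$ again gives $\kappa_k<\kappa'_k$. Hence $\kappa_k<\kappa'_k\le\kappa'_j<\kappa_j\le\kappa_i$, contrary to the choice of $i$. ∎

### 4.2 Why Arbitrage Is an Obstruction

The next three lemmas are proved in the Appendix, as is Lemma 3.

**Lemma 5.** *Let $\mathcal D$ contain all Leontief technologies and be closed under overheads. Suppose it has an admissible mechanism for $n$ agents and $S=\mathbf 1$. Then for every nonempty $T\subseteq R$ there is $q\in\Delta(T)$ such that*
$$|q\cdot(b-a)|\le\frac{\|b-a\|_\infty}{n-1}$$
*whenever $a$ and $b$ are recipes of the same technology in $\mathcal D$ and that technology lives on $T$.*

**Lemma 6.** *Let $\mathcal D$ be closed under overheads and have an admissible mechanism for some $n\ge2$ and $S\gg0$. If $K\in\mathcal D$ lives on $T$, then some $q\in\Delta(T)$ gives all recipes of $K$ the same value. If $\mathcal D$ is also closed under bundling, one $q$ works for all such $K$.*

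**Lemma 7.** *Let $\mathcal D$ contain all Leontief technologies, a strictly increasing utility $W$, and a technology $K\notin\mathcal D_W$. Then for some $S$, admissible mechanisms exist for only finitely many $n$.*

The three proofs share one idea. We magnify the mechanism near the profile in which every agent demands resources in proportion to the supply. In the limit, the agents' total utility depends only on their total demand. We then average each agent's marginal incentives over all profiles with the same total demand. The sum of these averages differs from total utility by an affine function, and its slope gives the prices.

*Proof of Theorems 1 and 2.* Lemmas 3 and 4 show that (a) implies (b), and (b) clearly implies (c).

A price list gives a yardstick with $\tau(K)=-l(K)$. To see this, let $a$ be a recipe of $K$ with $t=u_{K'}(a)>0$. Then $a\ge ta'$ for a recipe $a'$ of $K'$. Since $a'$ uses the class $R_{l(K')}$, so does $a$, and therefore $l(K')\ge l(K)$. If the indices agree, then $c(K)\ge t\,c(K')$. In the same way, $\mathcal D_W$ has the one-tier yardstick $c(K)=W(a)$. So a price list implies (a), and so does $\mathcal D\subseteq\mathcal D_W$.

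If $\mathcal D$ contains $W$, then (c) implies $\mathcal D\subseteq\mathcal D_W$ by Lemma 7. This proves part 3 and the corresponding case of Theorem 1.

Now let $\mathcal D$ be closed under overheads, with admissible mechanisms for one $S\gg0$ and infinitely many $n$. Choose units so that $S=\mathbf 1$. For each $T$, let $q^T$ be a limit point of the vectors from Lemma 5. It is constant on the recipes of each technology that lives on $T$.

Put $T_1=R$, $R_l=\operatorname{supp}q^{T_l}$ and $T_{l+1}=T_l\setminus R_l$, until no resource remains. Price $R_l$ by $q^{T_l}$, and let $l(K)$ be the largest $l$ such that $K$ lives on $T_l$. The common value of the recipes of $K$ on this class is positive, because otherwise $K$ would live on $T_{l(K)+1}$. We have built a price list. This proves part 1 and completes Theorem 1.

For part 2, bundling with Leontief technologies gives closure under overheads. An admissible mechanism would then supply the vectors $q^T$ by Lemma 6, and hence a price list. ∎

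### 4.3 Connection to Earlier Mechanisms

The proof shows that a nondecreasing homogeneous function gives a one-tier yardstick if it is positive and constant on the recipes of each technology. For Leontief agents, $\max_r x_r/S_r$ gives DRF. For meta-types $\Omega_l$, the function $\max_l x(\Omega_l)/S(\Omega_l)$ gives the equal-weight mechanism of Yin et al. [2021].

With one tier we also obtain a sharing incentive based on contributions, as they do. Suppose agent $i$ contributes a bundle $s_i$ and her weight is fixed at $w_i=c(K_i)u_i(s_i)>0$. Returning the contributions makes the second coordinate of every rank equal to $1$. The leximin allocation therefore satisfies $u_i(x_i)\ge u_i(s_i)$. We do not claim proportionality, which their mechanism also lacks in general.

### 4.4 Arbitrary Demand Groups

Let $\mathcal G$ be a family of nonempty subsets of $R$ that contains the singletons. Let $\mathcal D_{\mathcal G}$ consist of all utilities
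$$u(x)=\min_{g\in\mathcal G:\ d_g>0}\frac{x(g)}{d_g},\qquad d\ge0,\ d\ne0.$$
This is the utility formula of Yin et al. without the restriction to meta-types. The family is *laminar* if any two of its members are nested or disjoint.

**Corollary 8.** *The domain $\mathcal D_{\mathcal G}$ satisfies (a)–(c) if and only if $\mathcal G$ is laminar. Otherwise, with equal positive supplies, there is no admissible mechanism for $n>3m+1$. If $m\ge3$ and all groups are allowed, there is none for any $n\ge2$ and any $S\gg0$.*

*Proof.* The domain contains all Leontief technologies. It is closed under overheads, because adding $h$ replaces each $d_g$ by $d_g+h(g)$.

Let $\mathcal G$ be laminar and let $a$ be a recipe. By minimality, every resource lies in a group with $a(g)=d_g$. The maximal such groups partition $R$, so $a$ minimizes $x(R)$ over the technology. Thus $q=\mathbf 1$ is a price list with one class.

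Suppose instead that $g$ and $g'$ cross. Apply Lemma 5 with $T=g\cup g'$, and put $\eta=1/(n-1)$. Take any $A\in g\setminus g'$, $B\in g\cap g'$ and $C\in g'\setminus g$. The technologies $\{x(g)\ge1\}$, $\{x(g')\ge1\}$ and their intersection give
$$|q_A-q_B|\le\eta,\qquad |q_B-q_C|\le\eta,\qquad |q_A+q_C-q_B|\le\eta .$$
Hence every coordinate of $q$ is at most $3\eta$, and $1\le3m\eta$.

For the last statement, take three resources and require two units from each pair of them. The recipes include $(1,1,1)$, $(2,2,0)$, $(2,0,2)$ and $(0,2,2)$. Under any probability vector, the first has value $1$ and the others have average value $4/3$. Lemma 6 now rules out an admissible mechanism. ∎

One may instead require that each unit of a resource serve only one of an agent's groups. Then every recipe has total size $\sum_g d_g$, so (b) holds for every family of groups. Theorem 1 therefore settles both readings of the question.

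### 4.5 Scope of the Characterization

Some richness is needed for the negative half. On the domain consisting only of the two utilities in Example 1, consider competitive equilibrium from equal incomes, with equal bundles for equal preferences. It is Pareto optimal, envy-free and proportional. By superadditivity, each type values the other type's bundle at no more than $S/n$. The rule is therefore strategy-proof, despite the arbitrage.

Our theorems concern deterministic mechanisms and constant returns to scale. For domains that are not rich, we prove only that the absence of arbitrage is sufficient.

## A Deferred Proofs

### A.1 Proof of Lemma 3

Suppose there is a yardstick, and consider a cycle whose product in Definition 2 is positive. By (1), tiers never rise along it, so they are all equal. Each factor then satisfies $u_{K_{j+1}}(a_j)\le c(K_j)/c(K_{j+1})$, and the product is at most $1$.

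Conversely, suppose there is no arbitrage. For each recipe $a$ of $K$ with $u_{K'}(a)>0$, draw an edge from $K$ to $K'$ with gain $u_{K'}(a)$. The gain of a walk is the product of its edge gains.

Let the tiers be the strongly connected components. Extend their reachability order to a linear order in which $\tau(K')\le\tau(K)$ for every edge from $K$ to $K'$. Choose a root in each component. For $K$ in that component, let $s(K)$ be the supremum of the gains of walks from the root to $K$. This number is positive. It is finite because a fixed walk leads back to the root and closed walks have gain at most $1$.

An edge inside a component gives $s(K')\ge s(K)u_{K'}(a)$. Hence $c=1/s$ satisfies (1). ∎

### A.2 The Limit Mechanism

Fix an admissible mechanism and a nonempty set $T$ of resources with positive supply. In each application, either all reports we use live on $T$, or the supply outside $T$ is zero. In both cases we may ignore the other resources and work in $\mathbb R^T$. Choose units so that the supply is $\mathbf 1$. Since utilities are homogeneous, we may multiply all allocations by $n$ and take the supply to be $n\mathbf 1$.

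A *germ* is a family $(u^\varepsilon)$ of allowed reports, defined for small $\varepsilon>0$, with two properties.

- **(G1)** The functions $\bigl(u^\varepsilon(\mathbf 1+\varepsilon z)-1\bigr)/\varepsilon$ converge, uniformly on bounded sets, to a finite function $v(z)$.
- **(G2)** For some $\pi\in\Delta(T)$ with $\pi\gg0$, we have $u^\varepsilon(x)\le(1+O(\varepsilon))\,\pi\cdot x$ uniformly in $x\ge0$.

The germ is *narrow* if the bound in (G2) holds with $\min x$ in place of $\pi\cdot x$.

The limit $v$ is continuous, concave and nondecreasing. Homogeneity of $u^\varepsilon$ gives $v(z+t\mathbf 1)=v(z)+t$. Consequently $v$ is 1-Lipschitz in the maximum norm. We use three kinds of germs.

*Leontief germs.* For $d\in\mathbb R^T$, take the technology with the single recipe $\mathbf 1+\varepsilon d$. This germ is narrow, and its limit is $\min(z-d)$.

*Overhead germs.* Let $K$ live on $T$, and put $v_K(z)=\max\{t:z-t\mathbf 1\in K\}$. This function is finite and 1-Lipschitz, and $v_K(z)\ge0$ exactly when $z\in K$. If $\mathcal D$ is closed under overheads, it contains $\mathbf 1+\varepsilon d+\varepsilon K$ for small $\varepsilon$. For this technology,
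$$u^\varepsilon(\mathbf 1+\varepsilon z)\ge1+\varepsilon t\iff v_K\Bigl(\frac{z-t\mathbf 1}{1+\varepsilon t}-d\Bigr)\ge0 .$$
For bounded $z$ and $t$, the value of $v_K$ here is $v_K(z-d)-t+O(\varepsilon)$. So (G1) holds with limit $v_K(z-d)$. The germ is narrow because every point of the technology dominates $\mathbf 1+\varepsilon d$.

*Constant germs.* Suppose $u(\mathbf 1)=1$ and $u(x)\le\pi\cdot x$ for some strictly positive $\pi\in\Delta(T)$. Then $u^\varepsilon=u$ is a germ whose limit is the directional derivative of $u$ at $\mathbf 1$. Convergence is uniform on bounded sets because $u$ is Lipschitz near $\mathbf 1$.

**Claim 2.** *To every profile of germs, at most one of which is not narrow, we can assign vectors $z_1,\dots,z_n\in\mathbb R^T$ with the following properties.*

1. *They maximize $\sum_i v_i(z_i)$ subject to $\sum_i z_i\le0$.*
2. *If $z'$ is assigned to another such profile that differs only in the germ of $i$, then $v_i(z_i)\ge v_i(z'_i)$.*

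*Proof.* Let $x_i$ be the bundles at the profile $(u_i^\varepsilon)$, and let $t_i=u_i^\varepsilon(x_i)$. These quantities are bounded. Constants in $O(\cdot)$ may depend on $n$ and on the germs involved.

*Step 1: bundles are nearly proportional to $\mathbf 1$.* Weak Pareto optimality gives $\sum_i t_i/u_i^\varepsilon(\mathbf 1)\ge n$, since otherwise suitable multiples of $\mathbf 1$ would help everyone. Thus $\sum_i t_i\ge n-O(\varepsilon)$.

Each narrow germ has $x_i\ge(t_i-O(\varepsilon))\mathbf 1$. If the germ of $j$ is not narrow, feasibility gives $x_j\le(t_j+O(\varepsilon))\mathbf 1$, while (G2) gives $\pi\cdot x_j\ge t_j-O(\varepsilon)$. Since $\pi\gg0$, the lower bound $x_j\ge(t_j-O(\varepsilon))\mathbf 1$ holds for her too. Feasibility now yields
$$x_i=t_i\mathbf 1+O(\varepsilon)\ \text{ for all }i,\qquad \sum_i t_i=n+O(\varepsilon).\tag{2}$$

*Step 2: $t_i=1+O(\varepsilon)$.* Under proportionality, $t_i\ge1-O(\varepsilon)$ for all $i$, and (2) finishes the step.

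Under equal treatment, first note that changing the germ of $i$ changes $t_i$ by only $O(\varepsilon)$. This follows from (2) and strategy-proofness, applied in both directions. Now induct on the number of agents whose germ is not the Leontief germ with $d=0$. Each of these agents has $t_i=1+O(\varepsilon)$, as we see by switching her to that germ. The remaining agents have equal utilities, so (2) gives the same estimate for them.

*Step 3: the limit.* The vectors $(x_i-\mathbf 1)/\varepsilon$ are bounded. Fix one free ultrafilter on the positive integers $k$, for use at all profiles, and let $z_i$ be their limit along $\varepsilon=1/k$. Feasibility passes to the limit, and so does strategy-proofness by (G1).

Suppose some $z'$ with $\sum_i z'_i\le0$ had a larger total value. After transferring multiples of $\mathbf 1$ among the agents, we may assume that $v_i(z'_i)>v_i(z_i)$ for all $i$. For some small $\varepsilon$, the allocation $(\mathbf 1+\varepsilon z'_i)_i$ would then help everyone. This contradicts weak Pareto optimality. ∎

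### A.3 Averaging over Profiles

Let $V$ be a subspace of $\mathbb R^T$, and put $A(\sigma)=\{d\in V^n:\sum_i d_i=\sigma\}$. For $y\in V$, let $y^{(i)}\in V^n$ have $y$ in position $i$ and zero elsewhere. Write $\partial_i^yU(d)=U(d+y^{(i)})-U(d)$.

**Claim 3.** *Let each $U_i:V^n\to\mathbb R$ be 1-Lipschitz in its $i$th argument. Suppose $\sum_iU_i(d)=\Phi(\sum_i d_i)$ for a Lipschitz function $\Phi$. Then there is a linear functional $\lambda$ on $V$ such that, for all $\sigma,y\in V$,*
$$\sum_i\inf_{A(\sigma)}\partial_i^yU_i\ \le\ \Phi(\sigma+y)-\Phi(\sigma)-\lambda(y)\ \le\ \sum_i\sup_{A(\sigma)}\partial_i^yU_i.\tag{3}$$

*Proof.* Every abelian group has an invariant mean (see Day [1957]). This is a translation-invariant linear functional $M$ on all bounded real functions on the group, with $\inf f\le Mf\le\sup f$. Take such a mean on the group $A(0)$, with variable $\xi$.

The function $\partial_i^yU_i$ is bounded, so we can define $F_i(y)=M\bigl[\partial_i^yU_i(\xi)\bigr]$. Any $d\in A(\sigma)$ equals $h+\sigma^{(i)}$ for some $h\in A(0)$, and
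$$\partial_i^yU_i(\xi+d)=\partial_i^{\sigma+y}U_i(\xi+h)-\partial_i^{\sigma}U_i(\xi+h).$$
Invariance therefore gives
$$M\bigl[\partial_i^yU_i(\xi+d)\bigr]=F_i(\sigma+y)-F_i(\sigma).\tag{4}$$
In particular, $F_i$ is Lipschitz.

Write $\delta_yF(\sigma)=F(\sigma+y)-F(\sigma)$. Apply the commuting operators $\partial_1^y,\dots,\partial_n^y$ to the identity $\sum_iU_i=\Phi$, and evaluate at $\xi+d$. The right side becomes $\delta_y^n\Phi(\sigma)$. The $i$th term on the left becomes
$$\sum_{J\subseteq[n]\setminus\{i\}}(-1)^{n-1-|J|}\ \partial_i^yU_i\Bigl(\xi+d+\sum_{j\in J}y^{(j)}\Bigr).$$
This is bounded in $\xi$, and by (4) its mean is $\delta_y^nF_i(\sigma)$. Hence $G=\Phi-\sum_iF_i$ satisfies $\delta_y^nG=0$ for every $y$.

It follows that $k\mapsto G(\sigma+ky)$ is a polynomial on the integers. Its degree is at most one because $G$ is Lipschitz. So $G(\sigma+y)+G(\sigma-y)=2G(\sigma)$ for all $\sigma$ and $y$, and by continuity $G$ is affine. Let $\lambda$ be its linear part. The middle expression in (3) equals $\sum_i\bigl(F_i(\sigma+y)-F_i(\sigma)\bigr)$, and (4) gives both bounds. ∎

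### A.4 Proof of Lemma 5

Give the agents Leontief germs with parameters $d_1,\dots,d_n$. Let $U_i(d)=\min(z_i-d_i)$, with $z$ from Claim 2. The two parts of that claim give
$$\sum_iU_i(d)=-\max\Bigl(\sum_i d_i\Bigr),\qquad \partial_i^yU_i(d)\le-\min y.\tag{5}$$
The second relation makes $U_i$ 1-Lipschitz in $d_i$. So Claim 3 applies with $\Phi(\sigma)=-\max\sigma$.

The next claim shows how a single flexible report constrains these Leontief outcomes.

**Claim 4.** *Let $\sum_j\xi_j=0$. Suppose some germ has a limit $v$ such that $v(z)<v(\xi_i)$ whenever $z\le\xi_i$ and $z\ne\xi_i$. Then for all $y$,*
$$\partial_i^yU_i(\xi)\le v(\xi_i)-v(\xi_i+y).$$

*Proof.* Give agent $i$ this germ, and give each $j\ne i$ the Leontief germ $\xi_j$. Let $z$ be the outcome, and put $s=-\sum_{j\ne i}\min(z_j-\xi_j)$.

Feasibility gives $z_i-s\mathbf 1\le\xi_i$. Comparing the total value of $z$ with that of the feasible point $\xi$ gives $v(z_i-s\mathbf 1)\ge v(\xi_i)$. By the hypothesis on $v$, we conclude that $z_i=\xi_i+s\mathbf 1$.

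An agent with Leontief germ $\xi_i$ could report the flexible germ, so $U_i(\xi)\ge s$. The flexible agent could report the Leontief germ $\xi_i+y$, so
$$v(\xi_i)+s\ \ge\ v(\xi_i+y)+U_i(\xi+y^{(i)}).$$
Combining these two inequalities proves the claim. ∎

To prove Lemma 5, take $V=\mathbb R^T$ and write $\lambda(y)=(n-1)\,q\cdot y$. The upper bound in (3) at $\sigma=-y$, together with (5), gives
$$-\min y-(n-1)\,q\cdot y\le-n\min y.$$
Thus $q\cdot y\ge\min y$ for all $y$. Taking $y$ to be the unit vectors and $\pm\mathbf 1$ shows that $q\in\Delta(T)$.

Let $a,b$ be recipes of a technology $K$ that lives on $T$, and put $y=b-a$. For $\xi\in A(0)$, use the overhead germ with limit $v(z)=v_K(z-\xi_i+a)$. Minimality of $a$ gives the hypothesis of Claim 4, and $v(\xi_i)=v(\xi_i+y)=0$. Hence $\partial_i^yU_i\le0$ on $A(0)$ for every $i$.

The upper bound in (3) at $\sigma=0$ now reads $-\max y-(n-1)\,q\cdot y\le0$. Exchanging $a$ and $b$ gives the bound in the other direction. ∎

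### A.5 Proof of Lemma 6

Give all agents overhead germs of $K$, with parameters $d_i$. In this subsection, put $U_i(d)=v_K(z_i-d_i)$. By Claim 2, $U_i$ is 1-Lipschitz in $d_i$. The same claim, with concavity and monotonicity of $v_K$, shows that Claim 3 applies with $V=\mathbb R^T$ and
$$\Phi(\sigma)=n\,v_K(-\sigma/n).$$
Again write $\lambda(y)=(n-1)\,q\cdot y$.

Let $a$ be an extreme point of $K$. It is a recipe, because any other point $a'\le a$ of $K$ would make $a$ the midpoint of $a'$ and $2a-a'\in K$. In particular, $v_K(a)=0$.

Take any $d\in A(-na)$. The points $k_i=z_i-d_i-U_i(d)\mathbf 1$ lie in $K$. Since $\sum_iU_i(d)=0$, their average is at most $a$. Minimality makes the average equal to $a$, and extremality makes every $k_i$ equal to $a$.

An agent with parameter $d_i-y$ could report $d_i$, so $\partial_i^{-y}U_i(d)\ge v_K(a+y)$. The lower bound in (3) therefore gives
$$n\,v_K(a+y)\le n\,v_K(a+y/n)+(n-1)\,q\cdot y.$$
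Replace $y$ by $sy$, divide by $s$, and let $s\downarrow0$. With $v_K'(a;y)$ denoting the directional derivative, we obtain $(n-1)v_K'(a;y)\le(n-1)\,q\cdot y$. By concavity,
$$q\cdot y\ \ge\ v_K'(a;y)\ \ge\ v_K(a+y)\ \ge\ \min y .$$
Thus $q\in\Delta(T)$. Taking $y=k-a$ for $k\in K$ shows that $a$ minimizes $q\cdot x$ over $K$.

The vector $q$ does not depend on $a$, so every extreme point is a minimizer. A closed convex set without lines is the convex hull of its extreme points plus its recession cone [Rockafellar, 1970, Theorem 18.5]. Here that cone is $\mathbb R^T_+$. Each recipe is therefore a convex combination of extreme points, and is itself a minimizer. This proves the first statement.

Now assume closure under bundling, and let $K_1,\dots,K_k$ live on $T$. Apply the first statement to $K=\sum_jK_j$. Each recipe of $K$ minimizes $q\cdot x$, so it is a sum of minimizers over the sets $K_j$. Let $K'_j\subseteq K_j$ be the set of minimizers over $K_j$ plus $\mathbb R_+^T$. Then $\sum_jK'_j=\sum_jK_j$.

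For $p\ge0$, the infimum of $p\cdot x$ is finite on each of these sets and is additive over sums of sets. It must therefore be the same on $K_j'$ as on $K_j$. Both sets are closed, convex and upward closed, so separation gives $K'_j=K_j$. Thus $q$ is constant on the recipes of each $K_j$.

For each technology, the suitable vectors $q$ form a closed subset of the compact set $\Delta(T)$. We have shown that any finitely many of these subsets intersect, so they all do. ∎

### A.6 Proof of Lemma 7

We first find a direction along which $u_K$ is constant to first order and $W$ is not.

Choose an inclusion-minimal $T$ such that $W$ is not constant on the recipes of $K$ supported in $T$. Work in $\mathbb R^T$, replacing $K$ by $K\cap\mathbb R^T$. By the choice of $T$, the values of $W$ on recipes with a zero coordinate form a finite set $E$.

Let $P$ be Euclidean projection onto $K$. If $w\ll0$, then $P(w)$ minimizes the strictly positive linear function $(P(w)-w)\cdot x$ over $K$, so it is a recipe.

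Such points are dense among the recipes. This is a form of the theorem of Arrow et al. [1953], and we include the argument. Given a recipe $a$, let $x_s$ minimize $\sum_r e^{s(x_r-a_r)}$ over $K$. The gradient $p$ at $x_s$ is strictly positive, so $x_s=P(x_s-Lp)$ with $x_s-Lp\ll0$ for large $L$. Also $x_s\le a+\frac{\ln m}{s}\mathbf 1$, so minimality of $a$ gives $x_s\to a$ as $s\to\infty$.

It follows that $P$ maps some segment of strictly negative vectors to a Lipschitz curve $\gamma$ of recipes on which $W$ is not constant. Restrict $\gamma$ to a closed interval on which $W\circ\gamma$ avoids $E$ and has different values at the endpoints. On this interval $\gamma\gg0$, so $W\circ\gamma$ is Lipschitz. At some interior point $s$, both $\gamma$ and $W\circ\gamma$ are differentiable and the latter has nonzero derivative. Reversing the curve if necessary, we may assume that this derivative is positive.

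Take $S=\gamma(s)$, with zero supply outside $T$. Choose units so that $\gamma(s)=\mathbf 1$, scale $W$ so that $W(\mathbf 1)=1$, and put $y=\gamma'(s)$. Let $v_1$ and $v_2$ be the directional derivatives of $u_K$ and $W$ at $\mathbf 1$. Both utilities are Lipschitz near $\mathbf 1$, so for some $\beta>0$,
$$v_1(ty)=0,\qquad v_2(ty)=\beta t\qquad\text{for all }t\in\mathbb R.$$

Both utilities define constant germs. For $u_K$, take $\pi$ to be the normalized strictly positive linear function that $\gamma(s)$ minimizes. For $W$, take a supergradient $\pi$ at $\mathbf 1$. Homogeneity gives $\pi\cdot\mathbf 1=1$, and strict monotonicity gives $\pi\gg0$.

In either case, $v_j(z)\le\pi\cdot z$ for all $z$. Equality holds on the line $V=\mathbb Ry$, because $v_j$ is linear there. Since $\pi\gg0$, the hypothesis of Claim 4 holds for both germs at every point of $V$.

Suppose there is an admissible mechanism for $n$ agents and supply $S$. Restrict the Leontief functions $U_i$ of Section A.4 to $V^n$. On $A(0)$, Claim 4 gives $\partial_i^yU_i\le-\beta$ from $W$ and $\partial_i^{-y}U_i\le0$ from $u_K$. By (3),
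$$-\max y-\lambda(y)\le-n\beta,\qquad \min y+\lambda(y)\le0 .$$
Adding these inequalities yields $n\le(\max y-\min y)/\beta$, a bound that depends only on $K$, $W$ and the chosen point. ∎
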